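# Warped convolutions by power series: a short proof of the Buchholz–Summers deformation theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buchholz and Summers showed that warped convolution of a family of wedge algebras preserves isotony, covariance, locality and the Reeh–Schlieder property. We give a short, complete proof for their full class of unbounded operators. Between energy cutoffs, the warped convolution is a norm-convergent exponential series. One inequality, which follows from the fundamental theorem of calculus, removes the cutoffs and yields existence, boundedness and locality. The only substantial prerequisite is the spectral theorem.

## 1. The theorem and earlier proofs

### Setting

We use the setting of [1]. Let $d\ge2$, and write $xy$ for the Minkowski product on $\mathbb R^d$. Let $U$ be a continuous unitary representation of the connected Poincaré group on $\mathcal H$, with an invariant unit vector $\Omega$. Put $\alpha_\lambda=\operatorname{Ad}U(\lambda)$. The translations are
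$$U(x)=e^{iPx}=\int e^{ipx}\,dE(p),$$
where $E$ is supported in the closed forward cone $V_+$. Let $\mathcal D$ be the space of translation-smooth vectors, and put $S=1+\sum_\mu P_\mu^2$.

Let $\mathcal C$ be the \*-algebra of bounded operators $B$ for which $x\mapsto\alpha_x(B)$ is smooth in norm. Write $\partial^aB$ for the derivatives at $x=0$, and put
$$\|B\|_m=\max_{|a|\le m}\|\partial^aB\|.$$
Let $\mathfrak F$ be the set of operators $F$ on $\mathcal D$ such that $S^{-n}FS^{-n}\in\mathcal C$ for some $n$. We identify bounded operators with their restrictions to $\mathcal D$.

A real matrix $Q$ is *skew* if $pQq=-qQp$ for all $p,q$. For skew $Q$, the *warped convolution* of $F\in\mathfrak F$ is
$$F_Q=\int dE(p)\,\alpha_{Qp}(F)=\int\alpha_{Qp}(F)\,dE(p).\tag{1}$$
The existence and equality of these integrals are part of what must be proved.

Let $W_0=\{x:x_1\ge|x_0|\}$. Fix $\kappa>0$ and put $Q_\kappa p=\kappa(p_1,p_0,0,\dots,0)$. A *wedge* is a set $W=\lambda W_0$ with $\lambda=(\Lambda,x)$, and its matrix is $Q_W=\Lambda Q_\kappa\Lambda^{-1}$. For $d=2$ the translates of $-W_0$ are also wedges. Their matrix is $-Q_\kappa$, as required by fact (ii) in [1, §3]. Write $W'$ for the closure of the causal complement of $W$.

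**Theorem** ([1, Theorem 3.2]). *Let $\mathfrak A(W)\subset\mathfrak F$ be \*-algebras, indexed by the wedges, with the following properties.*

- *Isotony: $W_1\subset W_2$ implies $\mathfrak A(W_1)\subset\mathfrak A(W_2)$.*
- *Covariance: $\alpha_\lambda(\mathfrak A(W))=\mathfrak A(\lambda W)$.*
- *Locality: $\mathfrak A(W)$ commutes with $\mathfrak A(W')$.*
- *Reeh–Schlieder property: $\mathfrak A(W)\Omega$ is dense in $\mathcal H$.*

*Let $\mathfrak A_\kappa(W)$ be the algebra generated by $\{A_{Q_W}:A\in\mathfrak A(W)\}$. Then the $\mathfrak A_\kappa(W)$ are well-defined \*-subalgebras of $\mathfrak F$ with the same four properties.*

### Earlier proofs

Grosse and Lechner introduced the deformation for free fields and found the relevant wedge geometry [2]. Buchholz and Summers [1] stated the general theorem. They omitted the construction of (1) and supported their two main lemmas by formal calculations.

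The standard rigorous proof, and the simplest I know for general wedge algebras, is that of Buchholz, Lechner and Summers [3]. It treats bounded smooth operators. It first develops operator-valued oscillatory integrals, by mollifiers and repeated integration by parts (Lemma 2.1 there), and then computes with these integrals. For boundedness it proves a product formula by fourfold oscillatory integrals (Lemma 2.4). It then invokes the deformed C\*-norm and the holomorphic calculus from Rieffel's memoir [4] (Lemma 2.5 and Theorem 2.6).

For polynomial algebras of Wightman fields there is a different proof, which deforms the tensor product of test functions [5]. The oscillatory integrals have also been extended to locally convex spaces and to unbounded objects [6, 7, 8].

### What is new

The contribution is the proof.

1. It constructs $F_Q$ from an exponential series and shows that (1) is an ordinary Riemann–Stieltjes integral between vectors of bounded energy. It uses no oscillatory integrals, Fourier analysis or deformed products.
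2. A single elementary inequality, Lemma 1, gives both existence and locality on all of $\mathfrak F$.
3. The existence argument also shows that warping preserves boundedness. So the von Neumann algebra version of the theorem in [3] follows without Rieffel's theory.

Several ingredients are classical. The phase cancellation in Lemma 2 is the one found formally in [1]. The exponential is the familiar Moyal twist, and a power series for bounded generators in a tensor product appears in [7, Example 1]. Ordered substitution of operators goes back to Feynman, and integration by parts against a spectral family to Daletskii and Krein; see [9] for double operator integrals. Summing a block matrix along its diagonals is a standard device in estimates of Calderón–Vaillancourt type.

Sections 2–6 contain the whole proof. Section 7 contains complements that the proof does not use.

## 2. Cutoffs

Each $B\in\mathcal C$ preserves $\mathcal D$, because $U(x)B\psi=\alpha_x(B)U(x)\psi$. Differentiating gives $[P_\mu,B]=\pm i\,\partial_\mu B$ on $\mathcal D$, with the sign fixed by the metric.

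Every $F\in\mathfrak F$ has the form $S^nBS^n$, so it lies in the \*-algebra generated by $\mathcal C$ and the $P_\mu$. Conversely, move all $P_\mu$ to the right in an element of that algebra. Since bounded functions of $P$ belong to $\mathcal C$, the element takes the form $BS^n$ with $B\in\mathcal C$, and so lies in $\mathfrak F$. Thus $\mathfrak F$ is a Poincaré-invariant \*-algebra, and each of its elements has the form $BS^n$.

A *cutoff* is a projection $\chi=E(\Delta)$ with $\Delta$ a bounded Borel set. Let $\chi_N$ be the cutoff of the Euclidean ball $|p|\le N$. The form $F=BS^n$ shows that $F\chi$ and $\chi F=(F^*\chi)^*$ lie in $\mathcal C$. It also shows:

> **(U)** An element $F\in\mathfrak F$ is determined by its compressions $\chi F\chi$ along any sequence of cutoffs tending strongly to $1$.

Since $\|(1-\chi_N)S^{-1}\|\le N^{-2}$, we have, for every $m$,
$$\|F\chi-\chi_NF\chi\|_m\le N^{-2}\,\|SF\chi\|_m\longrightarrow0.\tag{2}$$

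## 3. Warping between cutoffs

Call a bounded operator $X$ *confined* if $X=\chi X\chi$ for some cutoff $\chi=E(\Delta)$. The $P_\mu$ are bounded on $\chi\mathcal H$, so $\alpha_x(X)$ is an entire function of $x$.

Let $T(p,q)=\sum_{a,b}p^aq^b\,T_{ab}$ be an entire function with values in $\mathcal B(\chi\mathcal H)$. Substitute $P$ for $p$ on the left and for $q$ on the right:
$$I(T)=\sum_{a,b}P^a\,T_{ab}\,P^b.$$
This series converges absolutely in norm.

It equals the Riemann–Stieltjes integral $\iint dE(p)\,T(p,q)\,dE(q)$. Indeed, take a finite partition of $\Delta$ into Borel sets $\Delta_i$, with points $p_i\in\Delta_i$. The sum $\sum_{i,j}E(\Delta_i)T(p_i,p_j)E(\Delta_j)$ is the same series with $P$ replaced by $\sum_ip_iE(\Delta_i)$. As the mesh tends to zero, this operator tends to $P\chi$ in norm, so the sums tend to $I(T)$. In particular, $I$ does not depend on the choice of linear coordinates.

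A *box* is a product of compact intervals of positive length in some linear coordinates on $\mathbb R^d$.

**Lemma 1.** *Let $K,L$ be boxes in the same coordinates, and suppose $T=E(K)\,T\,E(L)$. Then, with derivatives taken in those coordinates,*
$$\|I(T)\|\le C\max_{a,b\in\{0,1\}^d}\ \sup_{K\times L}\|\partial_p^a\partial_q^bT\|,$$
*where $C$ depends only on the side lengths of $K$ and $L$.*

*Proof.* Let $Z$ be self-adjoint with spectrum in $[u,v]$. By the spectral theorem,
$$Z^n=u^n+\int_u^v 1_{(s,\infty)}(Z)\,(s^n)'\,ds$$
as a weak integral. Hence, for an entire operator-valued function $f(s)=\sum s^nf_n$,
$$\sum_nZ^nf_n=f(u)+\int_u^v1_{(s,\infty)}(Z)\,f'(s)\,ds.$$
The norm of this operator is at most $\|f(u)\|+(v-u)\sup_{[u,v]}\|f'\|$. The same bound holds for $\sum f_nZ^n$.

Regard the values of $T$ as operators from $E(L)\mathcal H$ to $E(K)\mathcal H$, and apply this bound to the $2d$ variables in turn. This is allowed because substitution in one variable leaves an entire function of the others and commutes with differentiation in them. ∎

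Write $pQq=\sum\theta_{\mu\nu}p_\mu q_\nu$, so that $\theta$ is real and antisymmetric. For confined $X$ define
$$X_Q=I(e^{ipQq}X)=\sum_{n\ge0}\frac{D_Q^nX}{n!},\qquad D_QX=i\sum_{\mu,\nu}\theta_{\mu\nu}P_\mu XP_\nu.\tag{3}$$
The map $X\mapsto X_Q$ is linear. It commutes with left and right multiplication by locally bounded functions of $P$, and in particular with cutoffs and translations.

**Lemma 2.** *For confined $X$ and $Y$,*
$$X_Q=I\big(\alpha_{Qp}(X)\big)=I\big(\alpha_{Qq}(X)\big),\tag{4}$$
$$[X_Q,Y_{-Q}]=I\big([\alpha_{Qp}(X),\alpha_{-Qq}(Y)]\big).\tag{5}$$

*Proof.* For an entire scalar function $f(r,s,t)=\sum f_{abc}\,r^as^bt^c$, put
$$\langle f\rangle_{X,Y}=\sum f_{abc}\,P^aXP^bYP^c.$$
Thus $r,s,t$ stand for $P$ on the left, in the middle and on the right. All these series converge absolutely, so they may be multiplied and rearranged. In particular, if $f$ is entire in $(p,q,r,s,t)$, applying $I$ amounts to setting $p=r$ and $q=t$.

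Now $\alpha_x(X)=\langle e^{i(r-t)x}\rangle_{X,1}$, and skewness gives $(r-t)Qr=(r-t)Qt=rQt$. This proves (4). In the same way,
$$\begin{aligned}
I\big(\alpha_{Qp}(X)\,\alpha_{-Qq}(Y)\big)&=\big\langle e^{i(r-s)Qr-i(s-t)Qt}\big\rangle_{X,Y}=\big\langle e^{irQs}e^{-isQt}\big\rangle_{X,Y}=X_QY_{-Q},\\
I\big(\alpha_{-Qq}(Y)\,\alpha_{Qp}(X)\big)&=\big\langle e^{-i(r-s)Qt+i(s-t)Qr}\big\rangle_{Y,X}=\big\langle e^{-irQs}e^{isQt}\big\rangle_{Y,X}=Y_{-Q}X_Q.
\end{aligned}$$
Subtracting gives (5). ∎

## 4. Existence

**Lemma 3.** *For each $F\in\mathfrak F$ there is a unique $F_Q\in\mathfrak F$ such that*
$$\chi F_Q\chi=(\chi F\chi)_Q\quad\text{for every cutoff }\chi.\tag{6}$$
*If $B\in\mathcal C$, then $B_Q\in\mathcal C$ and $\|B_Q\|\le C_{d,Q}\|B\|_{2d+1}$.*

*Proof.* Uniqueness follows from (U). For existence, first let $B\in\mathcal C$. For $j,k\in\mathbb Z^d$ put
$$E_j=E\big(j+[-\tfrac12,\tfrac12)^d\big),\qquad B_{jk}=E_jBE_k.$$
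Since $\|(P_\mu-j_\mu)E_j\|\le\frac12$, the commutator $[P_\mu,B_{jk}]$ differs from $(j_\mu-k_\mu)B_{jk}$ by at most $\|B_{jk}\|$ in norm. The same holds for every derivative of $B$. Hence
$$(1+|j-k|_\infty)\,\|B_{jk}\|_m\le3\,\|B_{jk}\|_{m+1}.$$
Apply (4) and Lemma 1 to $\alpha_{Qq}(B_{jk})$ on the two closed unit cubes, and then use the last inequality $d+1$ times:
$$\|(B_{jk})_Q\|\le C\,\|B_{jk}\|_d\le 3^{d+1}C\,(1+|j-k|_\infty)^{-d-1}\,\|B\|_{2d+1}.$$
Here $C$ depends only on $d$ and $Q$.

For fixed $l\in\mathbb Z^d$, the diagonal $\sum_k(B_{k+l,k})_Q$ is an orthogonal direct sum. Its norm is the supremum of the norms of its terms, and these suprema are summable in $l$. Therefore
$$B_Q=\sum_l\sum_k(B_{k+l,k})_Q$$
defines an operator with the stated bound. It satisfies (6), because a bounded set meets only finitely many cubes.

Block by block, $\alpha_x(B_Q)=(\alpha_xB)_Q$. The map $x\mapsto\alpha_x(B)$ is smooth for the norm $\|\cdot\|_{2d+1}$, so the bound gives $B_Q\in\mathcal C$.

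For general $F=S^nBS^n$, take $F_Q=S^nB_QS^n$. ∎

By (4) and (6), both integrals in (1), compressed by any cutoff $\chi$, converge in norm as Riemann–Stieltjes integrals to $\chi F_Q\chi$. So the operator just constructed is the warped convolution (1).

Antisymmetry of $\theta$, the relation $\alpha_\lambda(P)=\Lambda^{-1}P$, and $P\Omega=0$ give, respectively,
$$(D_QX)^*=D_Q(X^*),\qquad\alpha_\lambda(D_QX)=D_{\Lambda Q\Lambda^{-1}}(\alpha_\lambda X),\qquad(D_QX)\Omega=0.$$
Summing the series (3), we obtain for confined $F$
$$(F_Q)^*=(F^*)_Q,\qquad\alpha_\lambda(F_Q)=(\alpha_\lambda F)_{\Lambda Q\Lambda^{-1}},\qquad F_Q\Omega=F\Omega.\tag{7}$$
By (6) and (U), these identities hold for all $F\in\mathfrak F$, with adjoints restricted to $\mathcal D$. Here we use that $\alpha_\lambda$ permutes the cutoffs and that $\chi_N\Omega=\Omega$.

## 5. Commutation

**Lemma 4.** *Let $F,G\in\mathfrak F$, let $K$ be a box, and put $\chi=E(K)$. If $[\alpha_{Qp}(F),\alpha_{-Qq}(G)]=0$ for all $p,q\in K$, then $\chi[F_Q,G_{-Q}]\chi=0$.*

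*Proof.* Take $N$ so large that $\chi\le\chi_N$. Apply (5) to $X=\chi_NF\chi_N$ and $Y=\chi_NG\chi_N$, and compress by $\chi$. By (6),
$$\chi F_Q\,\chi_N\,G_{-Q}\chi-\chi G_{-Q}\,\chi_N\,F_Q\chi=I(T_N),\tag{8}$$
where the entire function $T_N$ is given for real $p,q$ by
$$T_N(p,q)=\alpha_{Qp}(\chi F)\,\alpha_{-Qq}(\chi_NG\chi)-\alpha_{-Qq}(\chi G)\,\alpha_{Qp}(\chi_NF\chi).$$

Let $N\to\infty$. By (2), $T_N$ and each of its derivatives converge uniformly to $\chi[\alpha_{Qp}(F),\alpha_{-Qq}(G)]\chi$ and its corresponding derivative. This limit vanishes on $K\times K$. So do its derivatives, since $K$ is the closure of its interior. Lemma 1 therefore gives $I(T_N)\to0$.

By (2) again, the left side of (8) tends to $\chi[F_Q,G_{-Q}]\chi$. ∎

## 6. Proof of the theorem

**Geometry.** Every wedge has the form
$$W=\{x:\ \ell(x-z)\ge0\ge\ell'(x-z)\},$$
where $\ell,\ell'\in V_+$ are null vectors with $\ell\ell'=1$. Interchanging $\ell$ and $\ell'$ gives $W'$. Put
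$$Q_Wp=\kappa\big((\ell p)\,\ell'-(\ell'p)\,\ell\big).\tag{9}$$
We check that this depends only on $W$ and agrees with the matrix of Section 1.

Suppose $W_1\subset W_2$. Then $x\mapsto\ell_2x$ is bounded below on $W_1$, so $\ell_2=s\ell_1-t\ell_1'$ with $s,t\ge0$. Products of vectors in $V_+$ are nonnegative, so $0\le\ell_2\ell_1=-t$ and $t=0$. Likewise $\ell_2'=s'\ell_1'$, and the normalization gives $ss'=1$. Hence
$$W_1\subset W_2\quad\Longrightarrow\quad Q_{W_1}=Q_{W_2}.\tag{10}$$
In particular, (9) depends only on $W$. The formula also shows that
$$Q_{\lambda W}=\Lambda Q_W\Lambda^{-1},\qquad Q_{W'}=-Q_W.\tag{11}$$
For $W_0$, take $\ell=(1,-1,0,\dots)/\sqrt2$ and $\ell'=(1,1,0,\dots)/\sqrt2$. Then (9) gives $Q_\kappa$, so by (11) it gives the prescribed matrix for every wedge.

By Lemma 3 and the first identity in (7), each $\mathfrak A_\kappa(W)$ is now a well-defined \*-subalgebra of $\mathfrak F$.

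**Isotony.** If $W_1\subset W_2$, then by (10) every generator of $\mathfrak A_\kappa(W_1)$ is a generator of $\mathfrak A_\kappa(W_2)$.

**Covariance.** By (7) and (11), $\alpha_\lambda(A_{Q_W})=(\alpha_\lambda A)_{Q_{\lambda W}}$. So $\alpha_\lambda$ maps the generators of $\mathfrak A_\kappa(W)$ onto those of $\mathfrak A_\kappa(\lambda W)$.

**Reeh–Schlieder property.** By (7), $\mathfrak A_\kappa(W)\Omega\supset\mathfrak A(W)\Omega$.

**Locality.** Let $F\in\mathfrak A(W)$, $G\in\mathfrak A(W')$ and $Q=Q_W$. Choose linear coordinates whose first two members are $\ell p$ and $\ell'p$. In these coordinates put
$$K_n=[0,n]^2\times[-n,n]^{d-2}.$$
For $p\in K_n$, (9) gives $\ell Qp=\kappa\,\ell p\ge0$ and $\ell'Qp=-\kappa\,\ell'p\le0$. Thus
$$W+Qp\subset W,\qquad W'-Qq\subset W'\qquad(p,q\in K_n).$$
By covariance, isotony and locality of $\mathfrak A$, the operators $\alpha_{Qp}(F)$ and $\alpha_{-Qq}(G)$ commute for these $p,q$. Lemma 4 gives
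$$E(K_n)\,[F_Q,G_{-Q}]\,E(K_n)=0.$$
The increasing boxes $K_n$ cover $V_+$, so $E(K_n)\to1$ strongly. By (U), $[F_Q,G_{-Q}]=0$. Since $-Q=Q_{W'}$, the generators of $\mathfrak A_\kappa(W)$ commute with those of $\mathfrak A_\kappa(W')$. ∎

## 7. Complements

**Von Neumann algebras.** Let $\mathcal R(W)$ be von Neumann algebras with the four properties, and put $\mathfrak A(W)=\mathcal R(W)\cap\mathcal C$. This algebra is strongly dense in $\mathcal R(W)$: average $\alpha_x(A)$ against a smooth approximate identity supported in the cone $W-z$. So the theorem applies to $\mathfrak A$. By Lemma 3, $\mathfrak A_\kappa(W)$ consists of bounded operators. The four properties then pass to the double commutants $\mathfrak A_\kappa(W)''$.

**Agreement with [3].** For $B\in\mathcal C$, that paper defines $B_Q$ as the limit of $\int_\Delta\alpha_{Qp}(B)\,\Pi\,dE(p)$. First $\Pi\uparrow1$ along any net of finite-rank projections, and then $\Delta\uparrow\mathbb R^d$.

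Fix a cutoff $\chi$, choose the $\Pi$ to commute with it, and write $\alpha_{Qp}(\chi B\chi)=\sum p^aT_a$. For large $\Delta$, the compression of the integral by $\chi$ is $\sum T_a\Pi P^a\chi$. By dominated convergence it tends strongly to $\sum T_aP^a=(\chi B\chi)_Q$. So the two definitions agree.

**Reflections.** For $d=2$, [1] adjoins reflections to the group. If they are represented and $\mathfrak A$ is covariant under them, then so is $\mathfrak A_\kappa$. For unitary reflections preserving the direction of time, the proof is unchanged. For antiunitary reflections reversing it, (3) and (9) show that $\Lambda Q\Lambda^{-1}$ is replaced by $-\Lambda Q\Lambda^{-1}$ in both (7) and (11). The covariance argument then applies as before.

**The general commutation lemma.** Lemma 2.3 of [1] assumes $[\alpha_{Qp}(F),\alpha_{-Qq}(G)]=0$ only for $p,q\in\operatorname{supp}E$. The theorem does not need this version, but it follows from (8) and the finite-rank device of [3].

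Let $K$ be any box, and let $\Pi\le\chi=E(K)$ be a finite-rank projection. By Lemma 1, $I(\Pi T_N\Pi)$ converges in norm as $N\to\infty$, uniformly in $\Pi$. Its matrix elements are finite sums of integrals of matrix elements of $T_N$ against products of finite complex measures on $K\cap\operatorname{supp}E$. So its limit is $0$.

For fixed $N$, $I(\Pi T_N\Pi)\to I(T_N)$ strongly as $\Pi\uparrow\chi$. Hence
$$\|I(T_N)\|\le\sup_\Pi\|I(\Pi T_N\Pi)\|\longrightarrow0.$$
Now (8) and (U) give $[F_Q,G_{-Q}]=0$.
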